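\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Pb}{\bar{\mathcal P}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\LARGE Exact Batalin-Fradkin-Vilkovisky Quantization of Higher-Derivative Gravity}

\vspace*{10mm}
{\bf Abstract}
\begin{quotation}{\small\noindent
We carry out the Batalin-Fradkin-Vilkovisky quantization of gravity with $2\ell\geq4$ derivatives in $D\geq3$ dimensions, to all orders in the fields. The Lagrangian is any polynomial in the curvature and its covariant derivatives with nondegenerate leading terms. Quadratic gravity is the case $\ell=2$. Taking as coordinates the derivatives of the spatial metric along normal geodesics, we show that the constraints obey the Dirac algebra and that the BRST charge has rank one. We then integrate all the momenta exactly, in a class of gauges that includes the covariant ones. The result is the Faddeev-Popov integral, with no four-ghost vertices and with the gauge-independent measure $|g^{00}|^{\mathcal N/2}|g|^{(D^2-5D-8)/8}$, where $\mathcal N$ is the number of physical modes. The traceless condition on the spatial metric, which has been regarded as mandatory in perturbative quadratic gravity, is not needed on any background or at any order.
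}\end{quotation}
\end{center}

\section{Introduction}
Loop computations in gravity usually start from the covariant Faddeev-Popov integral. Its justification lies in the canonical theory, which determines the states and the measure. To pass from one to the other, one needs a Hamiltonian with a closed algebra of constraints, and one must be able to integrate the momenta in the gauge that is actually used.

Both steps are difficult in gravity with higher derivatives, which is of interest for its ultraviolet behavior. Quadratic gravity is renormalizable, at the price of states of negative norm \cite{Stelle}. With six or more derivatives the theory becomes superrenormalizable \cite{ALS}. These results rest on covariant gauges.

The canonical formulation has been studied mainly for four derivatives \cite{Boulware,BL,KOT} and for Lagrangians that are functions of the undifferentiated Riemann tensor \cite{DSSY}; see also \cite{TT} for nonlocal models. Buchbinder and Lyahovich \cite{BL} quantized quadratic gravity in canonical gauges and found its local measure, a result extended to higher dimensions in \cite{BKL}. Salvio \cite{Salvio} constructed the path integral in Gaussian coordinates. Hamamoto and Nakamura \cite{HN} obtained measures for more than four derivatives in $D=4$. They start from a Lagrangian that already contains the de Donder gauge-fixing and ghost terms, so they assume the Faddeev-Popov rules and do not construct the constraints.

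The Batalin-Fradkin-Vilkovisky (BFV) formalism \cite{BFV,HT} admits covariant gauges in the canonical theory. It was applied to general relativity by Fradkin and Vilkovisky \cite{FV}, and there are general theorems relating it to Lagrangian quantization up to a local measure \cite{DFGH}. Bellorin, B\'orquez and Droguett \cite{BBD} applied it to four-dimensional quadratic gravity and computed the propagators. They left open the integration on the momenta and the validity of the Faddeev-Popov rules. In a sequel \cite{BBD2} they performed the integration for the action truncated at second order around Minkowski spacetime.

These two papers impose that the perturbation of the spatial metric be traceless. According to Ref.~\cite{Bellorin}, the linearized Hamiltonian equations would otherwise differ from the covariant ones. In \cite{BBD2} the nonlinear equations were found to agree for static and for homogeneous configurations, but the condition was kept as a requirement of perturbation theory.

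Here we remove the restrictions to four derivatives, to four dimensions, to second order in the fields and to traceless perturbations. We have two goals. The first is to construct the constraints and the BRST charge for any number of derivatives, and to prove the equivalence with the covariant equations for arbitrary configurations. To our knowledge this construction is new beyond four derivatives. It adapts the kinematics of hypersurface deformations of Teitelboim and Kucha\v r \cite{Teitelboim} to the generalized Ostrogradsky method of \cite{BL}. The second goal is to integrate the BFV path integral exactly. The outcome, Eqs.~(\ref{main}) and (\ref{measure}), derives the Faddeev-Popov rules of these theories from their canonical formulation, and contains the measures of \cite{HN} and the generic one of \cite{BL} as special cases.

Section 2 contains the canonical construction, and section 3 the integration. In section 4 we return to the linearized theory, where we find the origin of the traceless condition and determine the norms of the modes. Section 5 gives our conclusions. The appendix recovers the known constraints of quadratic gravity.

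\section{Constraints, BRST charge, and path integral}
\subsection{The Lagrangian and the canonical variables}
We put a hat on spacetime tensors, use the signature $(-+\cdots+)$, and write $D=d+1\geq3$. Boundary terms are dropped throughout. For $\ell\geq2$ we consider $S[\hat g]=\int d^Dx\sqrt{-\hat g}\,f$, with
\begin{equation}
f=\kappa^{-2}(\hat R-2\Lambda)-\hat R_{\mu\nu}\,\alpha(\hat\Box)\hat R^{\mu\nu}+\hat R\,\beta(\hat\Box)\hat R+f_{\rm int}\,.
\label{lagrangian}
\end{equation}
Here $\alpha(z)$ and $\beta(z)$ are polynomials of degree at most $\ell-2$. The term $f_{\rm int}$ is any combination of the Gauss-Bonnet scalar and of monomials that are at least cubic in the curvature and contain at most $2\ell$ derivatives of the metric. Up to total derivatives, this is the general parity-even polynomial Lagrangian of order $2\ell$ \cite{ALS}. Let $\alpha_*,\beta_*$ be the coefficients of $z^{\ell-2}$. Our only assumption is
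\begin{equation}
\alpha_*\neq0\,,\qquad D\alpha_*\neq4(D-1)\beta_*\,.
\label{generic}
\end{equation}
For $\ell=2$ and $D=4$ these are the conditions $\alpha\neq0$, $\alpha\neq3\beta$ of Ref.~\cite{BBD}.

We first distribute the derivatives. A monomial with $r\geq2$ curvatures, carrying $k_1,\ldots,k_r$ covariant derivatives, has $\sum k_a\leq2\ell-2r\leq2(\ell-2)$. If one $k_a$ exceeds $\ell-2$, we integrate by parts until it equals $\ell-2$, and then the others add up to at most $\ell-2$. From now on $f$ is written with all $k_a\leq\ell-2$.

Let $N^A=(N,N^i)$ and $g_{ij}$ be the Arnowitt-Deser-Misner variables, with $A=0,i$ and $N>0$. Around each slice of constant $t$ we introduce Gaussian normal coordinates, in which the metric is $-d\tau^2+\gamma_{ij}(\tau,x)dx^idx^j$ and the slice is $\tau=0$. We define the symmetric spatial tensors
\begin{equation}
q_m=\partial_\tau^m\gamma\,\big|_{\tau=0}\,,\qquad q_0=g\,,\qquad q_1=2K\,,
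\end{equation}
where $K_{ij}$ is the extrinsic curvature. We suppress their indices and use a dot product for full contraction. The canonical coordinates will be $q=(q_0,\ldots,q_{\ell-1})$, and we write $w=q_\ell$.

Since $f$ is a scalar, it can be evaluated in Gaussian coordinates. It is therefore a function of the $q_m$ and their spatial derivatives, with no explicit lapse or shift. The tensor $\hat\nabla^k\widehat{\rm Riem}$ contains $\partial_x^aq_m$ only for $a+m\leq k+2$. Hence $w$ enters without derivatives, and only through $\hat\nabla_\tau^{\ell-2}\hat R_{i\tau j\tau}=-\frac12w_{ij}+\cdots$. A monomial can be quadratic in $w$ only if $r=2$ and $k_1=k_2=\ell-2$. In the terms with $\alpha_*$ and $\beta_*$, the sign $(-1)^{\ell-2}$ from the integrations by parts cancels that of $(\hat g^{\tau\tau})^{\ell-2}$. The Gauss-Bonnet scalar has no term quadratic in $w$. We obtain $S=\int dt\,d^dx\,N\mathcal L$, with
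\begin{align}
\mathcal L(q,w)&=\sqrt g\,f=\sqrt g\left(\tfrac12w\cdot Gw+f_1(q)\cdot w+f_0(q)\right),
\label{Lw}\\
G^{ijkl}&=-\tfrac14\alpha_*(g^{ik}g^{jl}+g^{il}g^{jk})-\tfrac12(\alpha_*-4\beta_*)g^{ij}g^{kl}\,.
\end{align}
The functions $f_0$ and $f_1$ may contain spatial derivatives of $q$, and their form will not matter. The eigenvalue of $G$ is $-\alpha_*/2$ on traceless tensors and $-[D\alpha_*-4(D-1)\beta_*]/2$ on the trace. Thus (\ref{generic}) says that $G$ is invertible.

Next we need the change of $q_m$ when the slice is displaced. A vector field $\zeta$ preserves the Gaussian form of the metric if and only if $\partial_\tau\zeta^\tau=0$ and $\partial_\tau\zeta^i=\gamma^{ij}\partial_j\zeta^\tau$. It is then fixed by its value $\epsilon^A$ on the slice:
\begin{equation}
\zeta_\epsilon=\epsilon^0\partial_\tau+\Big(\epsilon^i+\int_0^\tau d\tau'\,\gamma^{ij}\,\partial_j\epsilon^0\Big)\partial_i\,.
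\end{equation}
Its flow takes the Gaussian coordinates of the slice to those of the displaced slice. Differentiating $\delta_\epsilon\hat g=\Lie_{\zeta_\epsilon}\hat g$ with respect to $\tau$, we get
\begin{equation}
\delta_\epsilon q_m=\epsilon^0q_{m+1}+u_m[\epsilon]\,,\qquad
u_m[\epsilon]=\sum_{r=0}^m\binom mr\Lie_{\xi_r}q_{m-r}\,,
\label{deltaq}
\end{equation}
where $\xi_0^i=\epsilon^i$ and $\xi_r^i=\partial_\tau^{r-1}\gamma^{ij}|_{\tau=0}\,\partial_j\epsilon^0$ for $r\geq1$. For example, $u_1[\epsilon]_{ij}=(\Lie_{\xi_0}q_1)_{ij}+2\nabla_i\nabla_j\epsilon^0$. The important property is that $u_m$ depends only on $q_0,\ldots,q_m$.

For field-independent $\epsilon$ and $\rho$, the commutator $(\delta_\rho\delta_\epsilon-\delta_\epsilon\delta_\rho)\hat g$ is the Lie derivative of $\hat g$ along $[\zeta_\epsilon,\zeta_\rho]+\delta_\rho\zeta_\epsilon-\delta_\epsilon\zeta_\rho$. This vector field preserves the Gaussian form, so it is fixed by its value at $\tau=0$, where the last two terms vanish. Therefore
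\begin{equation}
(\delta_\rho\delta_\epsilon-\delta_\epsilon\delta_\rho)q_m=\delta_{[\epsilon,\rho]}q_m\,,
\label{commutator}
\end{equation}
with
\begin{equation}
\begin{split}
[\epsilon,\rho]^0&=\epsilon^i\partial_i\rho^0-\rho^i\partial_i\epsilon^0\,,\\
[\epsilon,\rho]^i&=\epsilon^j\partial_j\rho^i-\rho^j\partial_j\epsilon^i+g^{ij}(\epsilon^0\partial_j\rho^0-\rho^0\partial_j\epsilon^0)\,.
\end{split}
\end{equation}
In Gaussian coordinates $\mathcal L$ is the spacetime Lagrangian density, so $\delta_\epsilon\mathcal L=\epsilon^0\partial_\tau\mathcal L+\partial_i(\epsilon^i\mathcal L)$. It follows that
\begin{equation}
\int d^dx\,(\epsilon^0\delta_\rho\mathcal L-\rho^0\delta_\epsilon\mathcal L)=\int d^dx\,[\epsilon,\rho]^0\mathcal L\,.
\label{cocycle}
\end{equation}

\subsection{The constraints and the covariant field equations}
We introduce momenta $p_0,\ldots,p_{\ell-1}$ conjugate to $q_0,\ldots,q_{\ell-1}$, and write $p_*=p_{\ell-1}$. Consider the functional
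\begin{equation}
\mathcal T_\epsilon(q,p,w)=\int d^dx\Big(\sum_{m=0}^{\ell-1}p_m\cdot\delta_\epsilon q_m-\epsilon^0\mathcal L\Big)\,.
\end{equation}
It depends on $w$ only through $\epsilon^0(p_*\cdot w-\mathcal L)$. For every $\epsilon$ it is stationary at the same point $w=W(q,p_*)$, the solution of $p_*=\partial\mathcal L/\partial w$. The Legendre transform is
\begin{equation}
\mathcal H(q,p_*)=p_*\cdot W-\mathcal L(q,W)=\frac{Q\cdot G^{-1}Q}{2\sqrt g}-\sqrt g\,f_0\,,\qquad
\frac{\partial\mathcal H}{\partial p_*}=W\,,
\end{equation}
where $Q=p_*-\sqrt g f_1$. We define the constraints by $T[\epsilon]=\int d^dx\,\epsilon^AT_A=\mathcal T_\epsilon|_{w=W}$, that is,
\begin{equation}
T[\epsilon]=\int d^dx\Big(\epsilon^0\mathcal H+\epsilon^0\sum_{m=0}^{\ell-2}p_m\cdot q_{m+1}+\sum_{m=0}^{\ell-1}p_m\cdot u_m[\epsilon]\Big)\,.
\label{T}
\end{equation}

They satisfy the Dirac algebra on the whole phase space:
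\begin{equation}
\{T[\epsilon],T[\rho]\}=T\big[[\epsilon,\rho]\big]\,.
\label{algebra}
\end{equation}
Indeed, by stationarity, the functional derivatives of $T[\epsilon]$ are those of $\mathcal T_\epsilon$ at fixed $w$. In particular $\delta T[\rho]/\delta p_m=\delta_\rho q_m$ at $w=W$, so the bracket is
\begin{equation}
\sum_{m=0}^{\ell-1}\int d^dx\,\frac{\delta\mathcal T_\epsilon}{\delta q_m}\cdot\delta_\rho q_m-(\epsilon\leftrightarrow\rho)\,,\qquad w=W\,.
\end{equation}
The sum may be extended to $m=\ell$, because $\delta\mathcal T_\epsilon/\delta w$ vanishes at $w=W$. The expression is then $\delta_\rho\mathcal T_\epsilon-\delta_\epsilon\mathcal T_\rho$, with the momenta held fixed. By (\ref{commutator}) and (\ref{cocycle}) this equals $\mathcal T_{[\epsilon,\rho]}$, which proves (\ref{algebra}).

There are $D$ first-class constraints and no others. With $\nu=D(D-1)/2$ components in each $q_m$, Dirac's count of physical modes gives
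\begin{equation}
\mathcal N=\ell\nu-D\,.
\end{equation}
In four dimensions this is $8$ for quadratic gravity and $14$ for six derivatives.

We now show that the canonical action $S_{\rm can}=\int dt\,(\int d^dx\sum p_m\cdot\dot q_m-T[N])$ is equivalent to $S[\hat g]$. Define
\begin{equation}
\Phi_{m+1}=N^{-1}\big(\dot q_m-u_m[N]\big)\,,
\end{equation}
which involves only $N^A$ and $q_0,\ldots,q_m$. Advancing $t$ displaces the slice by $\epsilon^A=N^A$. By (\ref{deltaq}), the tensors $q_m[\hat g]$ computed from a spacetime metric satisfy $q_{m+1}=\Phi_{m+1}$. Conversely, these equations determine $q_1,q_2,\ldots$ one after another from $g_{ij}$ and $N^A$, so $q_m[\hat g]$ is their only solution. From (\ref{T}),
\begin{equation}
S_{\rm can}=\int dt\,d^dx\,N\Big(\sum_{m=0}^{\ell-2}p_m\cdot(\Phi_{m+1}-q_{m+1})+p_*\cdot\Phi_\ell-\mathcal H\Big)\,.
\label{Scan}
\end{equation}
Completing the square gives
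\begin{equation}
p_*\cdot\Phi_\ell-\mathcal H=\mathcal L(q,\Phi_\ell)-\frac{X\cdot G^{-1}X}{2\sqrt g}\,,\qquad X=Q-\sqrt g\,G\Phi_\ell\,.
\label{square}
\end{equation}

We replace $p_*$ by $X$, and $q_m$ by $z_m=N(\Phi_m-q_m)$ for $1\leq m\leq\ell-1$. This change is triangular, and both it and its inverse are local. In the new variables
\begin{equation}
S_{\rm can}=S[\hat g]+\mathcal R[\hat g,z]+\int dt\,d^dx\Big(\sum_{m=0}^{\ell-2}p_m\cdot z_{m+1}-\frac{N}{2\sqrt g}X\cdot G^{-1}X\Big)\,,
\label{split}
\end{equation}
where $\mathcal R$ vanishes at $z=0$ for every $\hat g$. Variation of $p_m$ and $X$ gives $z=X=0$. Variation of $z_{m+1}$ gives $p_m=-\delta\mathcal R/\delta z_{m+1}$. Variation of the metric then gives $\delta S/\delta\hat g_{\mu\nu}=0$.

Hence the solutions of the Hamiltonian equations and constraints correspond one to one with the solutions of the covariant equations, and no gauge condition is involved. Equation (\ref{split}) is an identity between actions and the change of variables is regular. The same argument therefore applies to their expansions around any solution, at every order.

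\subsection{The BRST charge and the path integral}
We add the momenta $\pi_A$ of $N^A$ and the fermionic pairs $(C^A,\Pb_A)$ and $(\mathcal P^A,\bar C_A)$, with $C^A=(C,C^i)$. As in \cite{HT}, the fermionic brackets are $\{C^A,\Pb_B\}=\{\mathcal P^A,\bar C_B\}=-\delta^A_B$. For every $\ell$ and $D$ the Becchi-Rouet-Stora-Tyutin (BRST) charge is
\begin{equation}
\begin{split}
&\Omega=\int d^dx\,\big(C^AT_A+\mathcal P^A\pi_A+U^A\Pb_A\big)\,,\\
&U^0=C^i\partial_iC\,,\qquad U^i=C^j\partial_jC^i+y^i\,,\qquad y^i=g^{ij}C\partial_jC\,.
\end{split}
\label{Omega}
\end{equation}
It has rank one, that is, it is linear in $\Pb_A$. The odd derivation $s=-\{\Omega,\cdot\}$ acts as
\begin{equation}
sq_m=\delta_Cq_m\big|_{w=W}\,,\quad sC^A=U^A\,,\quad sN^A=\mathcal P^A\,,\quad s\bar C_A=\pi_A\,.
\label{brst}
\end{equation}

The proof of $\{\Omega,\Omega\}=0$ now proceeds as in general relativity \cite{FV}. By (\ref{algebra}), $\{T[C],T[C]\}=2T[U]$. This cancels the other term without ghost momenta and leaves $\{\Omega,\Omega\}=-2\int(sU^A)\Pb_A$. In $sU^A$, the terms that do not involve the metric cancel by the Jacobi identity of spatial diffeomorphisms. The remaining ones are
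\begin{equation}
sU^0=y^i\partial_iC\,,\qquad sU^i=sy^i-(C^j\partial_jy^i-y^j\partial_jC^i)=-C\,q_1^{ij}\,C\partial_jC\,.
\end{equation}
The first vanishes because $g^{ij}\partial_jC\partial_iC=0$, and the second because $C^2=0$.

The term $y^i$ is necessary. It follows from the general formula quoted in \cite{BBD}, but it is absent from the explicit charge written there and in \cite{BBD2}.\footnote{Our comments on Refs.~\cite{BBD,BBD2,Bellorin} refer to their arXiv versions.} Without it, $\{\Omega,\Omega\}$ contains $2\int y^iT_i\neq0$.

We take the gauge fermion $\Psi=\int d^dx\,(N^A\Pb_A+\bar C_A\chi^A)$ and the Hamiltonian $s\Psi$. The $\chi^A$ are arbitrary functionals of $N^B$ and $q_0,\ldots,q_{\ell-1}$ on the slice, and may depend explicitly on the coordinates. The gauges used for the propagators in \cite{BBD} are of this kind. The kinetic terms of the new pairs are $\pi_A\dot N^A+\dot C^A\Pb_A+\dot{\mathcal P}^A\bar C_A$. Using $s(\bar C_A\dot N^A)=\pi_A\dot N^A+\dot{\mathcal P}^A\bar C_A$, the action becomes
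\begin{equation}
\begin{split}
S_\Psi&=S_{\rm can}+\int dt\,d^dx\,\big(\dot C^A-[N,C]^A-\mathcal P^A\big)\Pb_A+s\Theta\,,\\
\Theta&=\int dt\,d^dx\,\bar C_A(\dot N^A-\chi^A)\,.
\end{split}
\label{SPsi}
\end{equation}
For a functional $O$ of the spacetime metric, the path integral is
\begin{equation}
Z[O]=\int\mathcal Dq\,\mathcal Dp\,\mathcal DN^A\mathcal D\pi_A\,\mathcal DC^A\mathcal D\Pb_A\,\mathcal D\mathcal P^A\mathcal D\bar C_A\;O\,e^{iS_\Psi}\,.
\end{equation}

\section{The exact integration and the measure}
\subsection{Integration on the canonical variables}
Let $E^\mu{}_A$ be any invertible matrix that depends on the coordinates and on the undifferentiated metric. We write the gauge conditions as
\begin{equation}
F^\mu[\hat g]=E^\mu{}_A\,(\dot N^A-\chi^A)\big|_{q=q[\hat g]}\,.
\label{F}
\end{equation}
Our main result is that, up to a field-independent factor,
\begin{equation}
Z[O]=\int\mathcal D\hat g_{\mu\nu}\,\mathcal Db_\mu\,\mathcal D\bar c_\mu\,\mathcal Dc^\mu\,\Big(\prod_x\mathcal M\Big)\,O\,
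\exp i\Big(S[\hat g]+\int d^Dx\,(b_\mu F^\mu-\bar c_\mu\delta_cF^\mu)\Big),
\label{main}
\end{equation}
where $\delta_c\hat g=\Lie_c\hat g$ and, for every choice of $\chi^A$ and $E$,
\begin{equation}
\mathcal M=|\hat g^{00}|^{\mathcal N/2}\,|\hat g|^{(D^2-5D-8)/8}\,.
\label{measure}
\end{equation}

The derivation has five steps, and no field is expanded in any of them. If the derivatives are replaced by finite differences on a finite periodic lattice, each integration is an ordinary Berezin, Fresnel or Fourier integral. The identity then holds exactly, with the discretization of the covariant action that these steps produce. We make no claim about the convergence of the remaining integral over metrics.

\paragraph{Ghost momenta.} The integral over $\Pb_A$ gives a delta function. The integral over $\mathcal P^A$ then sets, with unit Jacobian,
\begin{equation}
sN^A=\mathcal P^A=\dot C^A-[N,C]^A\,.
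\label{sN}
\end{equation}

\paragraph{Decoupling of the ghosts.} By (\ref{brst}), the momenta $p_m$ enter $s\Theta$ only through $sq_{\ell-1}=CW+u_{\ell-1}[C]$. The corresponding term is $\int CW\cdot J$, where $J=\delta\Theta/\delta q_{\ell-1}$ is odd and independent of the momenta. Put $\Sigma^{ij}=CJ^{ij}/N$. Since $C(x)^2=0$, the product of any two components of $\Sigma$ at the same point vanishes. The function $\mathcal H$ contains no derivatives of $p_*$, so its Taylor expansion terminates:
\begin{equation}
\mathcal H(q,p_*-\Sigma)=\mathcal H(q,p_*)-\Sigma\cdot W\,.
\end{equation}
With the translation $p_*=p_*'+\Sigma$ we obtain
\begin{equation}
N\big(p_*\cdot\Phi_\ell-\mathcal H(q,p_*)\big)+CW\cdot J=N\big(p_*'\cdot\Phi_\ell-\mathcal H(q,p_*')\big)+C\Phi_\ell\cdot J\,.
\label{shift}
\end{equation}
The only effect on the ghost action is to replace $W$ by $\Phi_\ell$. This is why no four-ghost vertex appears in any of these gauges.

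\paragraph{The highest momentum.} By (\ref{square}), the integral over $p_*'$ produces $N\mathcal L(q,\Phi_\ell)$ in the exponent and a factor $(N/\sqrt g)^{-\nu/2}|\det G|^{1/2}$ at each point. Its phase is constant, since $G$ has constant signature. In an orthonormal frame $G$ is a constant matrix. A change of frame $e$ acts on symmetric tensors with determinant $(\det e)^{d+1}$, so $\det G\propto g^{-D}$. The factor is therefore
\begin{equation}
N^{-\nu/2}\,g^{\nu/4-D/2}\,.
\label{factor1}
\end{equation}

\paragraph{The other momenta.} The action is linear in $p_0,\ldots,p_{\ell-2}$, and their integrals give $\prod_m\delta\big(N(\Phi_m-q_m)\big)$, with $1\leq m\leq\ell-1$. We use these to integrate $q_1,\ldots,q_{\ell-1}$. Since $\Phi_m$ depends only on the lower $q$'s, the Jacobian matrix is block triangular. Its diagonal blocks are $-N$, and all derivatives lie in the other blocks. The factor at each point is
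\begin{equation}
N^{-\nu(\ell-1)}\,.
\label{factor2}
\end{equation}
Now $q_m=q_m[\hat g]$ and $\Phi_\ell=q_\ell[\hat g]$, so $\int N\mathcal L(q,\Phi_\ell)=S[\hat g]$.

\paragraph{Covariant variables.} We set
\begin{equation}
C=Nc^0\,,\qquad C^i=c^i+N^ic^0\,,
\label{Cc}
\end{equation}
so that $C^A$ are the normal and tangential components of $c^\mu$. A diffeomorphism changes $q_m[\hat g]$ in the same way as the corresponding displacement of the slice. Hence $\delta_cq_m[\hat g]=\delta_Cq_m$, which is what $sq_m$ has become after (\ref{shift}). From $\hat g^{00}=-N^{-2}$ and $\hat g^{0i}=N^iN^{-2}$ one finds
\begin{equation}
\begin{split}
\delta_cN&=\partial_t(Nc^0)+c^i\partial_iN-NN^i\partial_ic^0\,,\\
\delta_cN^i&=\partial_t(c^i+N^ic^0)+c^j\partial_jN^i-N^j\partial_jc^i-(N^2g^{ij}+N^iN^j)\partial_jc^0\,,
\end{split}
\end{equation}
and this coincides with (\ref{sN}) under (\ref{Cc}). Thus $s$ acts as $\delta_c$ on all the metric variables in $\Theta$. With
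\begin{equation}
\bar C_A=\bar c_\mu E^\mu{}_A\,,\qquad \pi_A=b_\mu E^\mu{}_A-\bar c_\mu\,\delta_cE^\mu{}_A\,,
\end{equation}
we get $s\Theta=\int(b_\mu F^\mu-\bar c_\mu\delta_cF^\mu)$.

It remains to collect the Jacobians. The factors $\det E$ from $\pi_A$ and $(\det E)^{-1}$ from $\bar C_A$ cancel. The change (\ref{Cc}) gives $N^{-1}$. Finally, $\prod d\hat g_{\mu\nu}=2Ng\,dN\prod dN^i\prod dg_{ij}$ gives $(Ng)^{-1}$. Together with (\ref{factor1}) and (\ref{factor2}),
\begin{equation}
\mathcal M=N^{-\nu(\ell-1/2)-2}\,g^{\nu/4-D/2-1}\,.
\end{equation}
Since $|\hat g^{00}|=N^{-2}$ and $|\hat g|=N^2g$, this is (\ref{measure}). This completes the derivation of (\ref{main}).

\subsection{Covariant gauges}
The class (\ref{F}) contains every condition that is linear in the first derivatives of the metric and has an invertible matrix of coefficients of $\dot N^A$. One only has to write $\dot g_{ij}$ as $Nq_1+u_0[N]$. For the de Donder condition $F^\mu=\partial_\nu(\sqrt{-\hat g}\,\hat g^{\mu\nu})$, the matrix $E$ is triangular, with diagonal entries $\sqrt g/N^2$ and $\sqrt g/N$. For the background condition $\bar\nabla^\nu h_{\mu\nu}-a\bar\nabla_\mu h^\nu{}_\nu$, with $h=\hat g-\bar g$, the determinant is proportional to $(1-a)(\bar g^{00})^D$. It is admissible for $a\neq1$.

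The proofs of renormalizability use gauge-fixing terms with higher derivatives, and these are also covered. For any external function $\sigma^\mu(x)$, the factors $\chi+E^{-1}\sigma$ are admissible. They replace $F$ by $F-\sigma$ in (\ref{main}), and leave the ghost action and $\mathcal M$ unchanged. We may then average over $\sigma$ with the weight $(\det\mathcal Y)^{1/2}\exp(\frac i2\int\sigma\mathcal Y\sigma)$, where $\mathcal Y$ is an invertible operator independent of the quantum fields. This produces the term $\frac12F\mathcal YF$ and the usual third-ghost determinant. In dimensional regularization $\prod_x\mathcal M=\exp(\delta^{(D)}(0)\int\ln\mathcal M)$ is set to one. The averaged BFV integral then gives the Feynman rules of Refs.~\cite{Stelle,ALS}, with all their vertices.

The known measures provide an independent check. For $D=4$, Eq.~(\ref{measure}) reads
\begin{equation}
\mathcal M=|\hat g^{00}|^{3\ell-2}\,|\hat g|^{-3/2}\,.
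\end{equation}
For $\ell=2$ this is the measure of Buchbinder and Lyahovich \cite{BL}. For $\ell>2$ it is the one that Hamamoto and Nakamura \cite{HN} obtained from the gauge-fixed Lagrangian. Setting $\ell=1$ gives the Fradkin-Vilkovisky measure of general relativity \cite{FV}.

\section{The linearized theory and the quantum modes}
\subsection{The trace of the spatial metric}
In this section $D=4$ and $\Lambda=0$. We expand $g_{ij}=\delta_{ij}+h_{ij}$, $N=1+n$ and $N^i=\partial_in^L+n_i^T$. Following \cite{BBD}, we decompose
\begin{equation}
h_{ij}=\partial_i\partial_j\Delta^{-1}h^L+\partial_{(i}h^L_{j)}+\tfrac12\theta_{ij}h^T+h^T_{ij}\,,\qquad\theta_{ij}=\delta_{ij}-\partial_i\partial_j\Delta^{-1}\,.
\end{equation}
The vectors $h_i^L$ and $n_i^T$ are transverse, and $h_{ij}^T$ is transverse and traceless. The gauge-invariant combinations are $h^T_{ij}$, $h^T$ and
\begin{equation}
K_i^L=\tfrac12\dot h_i^L-n_i^T\,,\qquad\phi=\ddot h^L-2\Delta(\dot n^L+n)\,.
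\end{equation}
We write $\upsilon_m=\alpha-m\beta$ and $\eta=3\alpha-8\beta$.

The traceless condition of quadratic gravity was inferred from the equation \cite{BBD,Bellorin}
\begin{equation}
(\eta\Box+\kappa^{-2})\Box h^T-2(\upsilon_4\Box+\kappa^{-2})\phi=-2\kappa^{-2}\Delta(h^L+h^T)\,,
\label{wrong}
\end{equation}
whose covariant counterpart has zero on the right. By (\ref{split}), the Hamiltonian equations must also give zero. There is a direct test. Apply to the Minkowski solution the time-independent spatial diffeomorphism along $\partial_i\xi(x)$, which is a symmetry of $S_{\rm can}$. The result solves the linearized Hamiltonian equations and has $h^T=\phi=0$ and $h^L=2\Delta\xi$. It violates (\ref{wrong}) whenever $\kappa^{-2}\Delta^2\xi\neq0$.

The extra term can be traced. The exact equation for $\dot\pi^{ij}$, Eq.~(5.2) of \cite{Bellorin}, contains $(\nabla^i\nabla^j-g^{ij}\nabla^2)(NY)$. There $Y$ is a scalar density of weight one, with a constant background value $Y_0$ proportional to $\kappa^{-2}$. The linearization of this term is
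\begin{equation}
-\theta_{ij}\Delta\left(\delta Y+Y_0n-\tfrac12Y_0h_{kk}\right),
\end{equation}
where the last contribution comes from the connection acting on the density. That contribution is missing from Eq.~(5.12) of \cite{Bellorin}. It adds $Y_0\Delta(h^L+h^T)$ to $\dot\pi^T$, which is the structure on the right of (\ref{wrong}). The condition $h_{kk}=0$ remains a possible choice of gauge, but nothing requires it.

\subsection{Propagators}
By (\ref{main}), the propagators of the gauge-invariant combinations can be read from $S[\hat g]$, whatever the gauge. The tensor perturbation gives $\hat R_{ij}=-\frac12\Box h^T_{ij}$. The vector gives $\hat R_{ij}=\partial_{(i}\dot K^L_{j)}$ and $\hat R_{0i}=\frac12\Delta K_i^L$. The scalars give
\begin{equation}
\begin{split}
&\hat R_{ij}=\tfrac12\partial_i\partial_j\Delta^{-1}(\phi-\Delta h^T)-\tfrac14\theta_{ij}\Box h^T\,,\\
&\hat R_{00}=-\tfrac12(\phi+\ddot h^T)\,,\qquad\hat R_{0i}=-\tfrac12\partial_i\dot h^T\,.
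\end{split}
\end{equation}
The term $f_{\rm int}$ does not contribute at second order. Define the polynomials of degree $\ell-1$
\begin{equation}
a_2(z)=\kappa^{-2}-z\,\alpha(z)\,,\qquad a_0(z)=\kappa^{-2}+2z\,\upsilon_3(z)\,.
\end{equation}
With all polynomials evaluated at $\Box$, the quadratic Lagrangian is
\begin{equation}
\begin{split}
\mathcal L_2={}&\tfrac14h^T_{ij}\Box a_2h^T_{ij}-\tfrac12K_i^L\Delta a_2K_i^L\\
&-\tfrac18h^T(\kappa^{-2}+\eta\Box)\Box h^T+\tfrac12\phi(\kappa^{-2}+\upsilon_4\Box)h^T-\tfrac12\phi\,\upsilon_2\phi\,.
\end{split}
\end{equation}
The kinetic matrix of $(h^T,\phi)$ has determinant $-a_2a_0/4$, and $a_0-a_2=3z\upsilon_2$. We use orthonormal polarization bases, with indices $X,Y$ for tensors and $x,y$ for vectors, and $k^2=\omega^2-\vec k^2$. Inversion gives
\begin{equation}
\langle h^T_Xh^T_Y\rangle=\frac{2i\delta_{XY}}{k^2a_2}\,,\qquad
\vec k^2\langle K^L_xK^L_y\rangle=\frac{i\delta_{xy}}{a_2}\,,\qquad
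\langle h^Th^T\rangle=\frac{4i}{3k^2}\Big(\frac1{a_2}-\frac1{a_0}\Big)\,.
\label{propagators}
\end{equation}
For $\kappa^{-2}\neq0$ and distinct simple roots, these poles give $2+5(\ell-1)+(\ell-1)=\mathcal N$ modes.

Let $m^2>0$ be a simple root of $a_2$ with $a_0(m^2)\neq0$, and put $r=1/(m^2a_2'(m^2))$. The coefficients of $i/(k^2-m^2)$ in the three expressions (\ref{propagators}) are $2r$, $m^2r$ and $4r/3$. The fields are Hermitian and $\vec k^2$ is positive, so these signs are the signs of the norms. All five polarizations of a massive spin-2 mode therefore have norms of the same sign, as Lorentz invariance requires.

For quadratic gravity with $\kappa^{-2},\alpha>0$ we have $m^2=\kappa^{-2}/\alpha$ and $r=-\kappa^2$, so the five norms are negative. Ref.~\cite{BBD} obtains the same vector propagator, but assigns it a positive norm after multiplying it by $-\vec k^2$. Ref.~\cite{BBD2} regards the sign as dependent on the choice of field operator. However, multiplication by $-\vec k^2$ amounts to using the anti-Hermitian field $i|\vec k|K^L_x$. The spectrum is thus that of Stelle \cite{Stelle} in its norms as well as in its masses.

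\section{Conclusions}
We have constructed the BFV quantization of every polynomial metric theory with $2\ell\geq4$ derivatives that satisfies (\ref{generic}), in any dimension $D\geq3$. With the normal derivatives of the spatial metric as coordinates, the constraint algebra and the ghost terms of the BRST charge are those of general relativity. The canonical action differs from the covariant one only by auxiliary fields, so no additional condition is required on any background.

The momenta can be integrated exactly, and the result is the Faddeev-Popov integral with the measure (\ref{measure}). This answers, for the whole class of theories, the questions raised in \cite{BBD} about the covariant quantum Lagrangian, its measure and the status of the traceless condition.

Several matters are outside our analysis. We have not treated the couplings that violate (\ref{generic}), such as Weyl gravity and $R+R^2$ gravity, which have further constraints \cite{BL,KOT}. We have not addressed boundary terms, operator ordering or anomalies. Finally, the factor $\hat g^{00}$ in the measure refers to the foliation. Its compatibility with general covariance, in regularizations where $\delta^{(D)}(0)\neq0$, is under discussion \cite{BFF,Santillan}. Our derivation shows that, within the gauges (\ref{F}), this factor does not depend on the gauge conditions, and that its exponent is half the number of physical modes.

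\appendix
\section{The constraints of quadratic gravity}
Take $\ell=2$, $D=4$ and $\Lambda=f_{\rm int}=0$. Put $p_0=\pi$ and $p_1=P/2$, so that $P^{ij}$ is conjugate to $K_{ij}$. Define
\begin{equation}
\begin{split}
&L=K_{ij}K^{ij}-K^2\,,\qquad J_{ij}=2K_{ik}K_j{}^k-KK_{ij}\,,\\
&V_i=\nabla^jK_{ij}-\nabla_iK\,,\qquad Z_{ij}=\tfrac12w_{ij}-J_{ij}\,.
\end{split}
\end{equation}
The Gauss, Codazzi and Ricci equations give
\begin{equation}
\hat R_{ij}=R_{ij}+Z_{ij}\,,\quad\hat R_{\tau i}=V_i\,,\quad\hat R_{\tau\tau}=-Z^k{}_k-L\,,\quad\hat R=R+L+2Z^k{}_k\,.
\end{equation}
Substituting in (\ref{lagrangian}), we find $\mathcal L=2\sqrt g\,(Z\cdot GZ+I\cdot Z)-V$, where
\begin{equation}
\begin{split}
I^{ij}&=-\alpha R^{ij}+g^{ij}(\kappa^{-2}-\upsilon_2L+2\beta R)\,,\\
V&=\sqrt g\left(-\kappa^{-2}(L+R)+\alpha(L^2+R_{ij}R^{ij}-2V_iV^i)-\beta(L+R)^2\right).
\end{split}
\end{equation}
Equation (\ref{T}) then gives the generator $T_i$ of spatial diffeomorphisms and
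\begin{equation}
T_0=\frac{(P-2\sqrt g\,I)\cdot G^{-1}(P-2\sqrt g\,I)}{8\sqrt g}+(\nabla_i\nabla_j+J_{ij})P^{ij}+2K_{ij}\pi^{ij}+V\,.
\end{equation}
These are the constraints used in \cite{BBD,BBD2}, where the matrix called $G$ is four times ours.\footnote{The $\kappa^{-2}$ term of $V$ is printed with the opposite sign in \cite{BBD}. The quadratic Hamiltonian of that paper, and the expression for $V$ in \cite{BBD2}, have the sign found here.} The results of sections 2 and 3 therefore apply to the canonical action studied in those papers.

\end{document}
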